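\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of Lata{\l}a's moment estimates\\
for unconditional log-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lata{\l}a's two-sided estimates for the $p$-th moment
of a linear form in an unconditional log-concave vector. In dimension at most
$3p/2$ they follow from one change of variables. The general case is reduced to
this one by summing coordinates along residue classes modulo $\lceil p\rceil$.
The only result on log-concave measures that we quote is Pr\'ekopa's theorem.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
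\cite{La}, which determines $\|\sum_i a_iX_i\|_p$ up to a universal factor when
$X=(X_1,\ldots,X_n)$ is isotropic, unconditional and log-concave. Here
\emph{log-concave} means that $X$ has a density whose logarithm is concave,
\emph{unconditional} that changing the signs of any coordinates preserves the
law of $X$, and \emph{isotropic} that the covariance matrix is the identity.
The theorem says that the $\lceil p\rceil$ largest coefficients contribute
through a level set of the joint density, or of the joint tail, of the
corresponding coordinates, and that the others contribute as in the Gaussian
case. We prove it, in all three of its forms, as Theorem \ref{main}.

For independent coordinates such estimates are due to Gluskin and Kwapie\'n
\cite{GK}. The proof of the general case in \cite{La} uses their theorem
together with four other results: the Klartag--Milman bound for the mass of
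level sets \cite{KM}, Hitczenko's estimate for Rademacher sums \cite{H}, the
Bobkov--Nazarov comparison with independent exponential variables \cite{BN},
and the boundedness of the isotropic constant of unconditional measures.
Bednorz \cite{B1} extended the case $n\leq p$ to monotone functionals by the
same method, and this case is an input in the recent work \cite{BMM} on Sudakov
minoration.

In Section 2 we use none of these five results. The main simplification is that
the small coefficients need no theory of their own. We distribute them
cyclically among $\lceil p\rceil$ blocks. The block sums have almost equal
variances and form an unconditional log-concave vector of dimension about $p$.
So the low-dimensional estimate, which is needed anyway for the large
coefficients, also gives the Gaussian term, both from above and from below.
Rademacher sums, exponential variables and Laplace transforms do not enter. The
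low-dimensional estimate in turn comes from a single inequality, Proposition
\ref{shift}, used with $\lambda=1/2$, $\lambda=1/3$ and $\lambda\to0$.

Several of the individual steps are known, and the closest work is the preprint
of Bednorz \cite{B2}. Proposition \ref{shift} merges two computations from the
proofs of Lemmas 2.4 and 2.6 there: the first is a standard dilation argument
(compare \cite{KM}), and the second is the shift of an orthant. Differentiating
the joint tail at the origin, as we do in Corollary \ref{three}(iii), is an idea
of Bobkov and Nazarov \cite{BN}. It also appears in \cite[Lemma 2.2]{B2}, where
the upper bound for small coefficients is then obtained from the Laplace
transform. Partitions into blocks were used by Montgomery-Smith \cite{MS} to
bound tails of Rademacher sums from below. We have not seen them used to derive
the two-sided estimate from its low-dimensional case.

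\medskip

{\bf Notation.} We put $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ for a random variable
$\xi$, and $\|a\|_q$ stands for the $\ell_q$ norm of a vector $a$. For
$x\in\R^d$ we write $|x|=(|x_1|,\ldots,|x_d|)$, and inequalities between vectors
are coordinatewise. The relation $F\sim G$ means that $F/C\leq G\leq CF$ for a
universal constant $C$.

We always take the upper semicontinuous version of a log-concave density $g$;
other log-concave versions give the same suprema below. In the unconditional
case $g$ is even in each variable, hence nonincreasing in each $|x_i|$, and it
is continuous at the origin. We then write
\[
g=g(0)e^{-V},
\]
so that $V$ is convex, takes values in $[0,\infty]$, and satisfies $V(0)=0$ and
$V(x)=V(|x|)$.

\section{Two-sided bounds for moments}

Pr\'ekopa's theorem \cite{P} states that integrating a log-concave function over
some of its variables gives a log-concave function. Thus surjective linear
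images of log-concave vectors are log-concave. Also, if $\xi$ is a symmetric
log-concave variable, then $u(t)=\Prob(|\xi|\geq t)$ is log-concave on
$[0,\infty)$ and $u(0)=1$. Hence $u(s+t)\leq u(s)u(t)$, and integration over
$s,t\geq0$ yields the classical bound
\begin{equation}
\label{first}
\tfrac12\E\xi^2\leq(\E|\xi|)^2.
\end{equation}

\begin{prop}
\label{shift}
Let $X$ be an unconditional log-concave vector in $\R^d$ with density
$g=g(0)e^{-V}$. If $z\in\R_+^d$, $V(z)<\infty$ and $0<\lambda<1$, then
\begin{equation}
\label{key}
\Prob(|X|\geq\lambda z)\geq(1-\lambda)^de^{-\lambda V(z)}\,\E e^{\lambda V(X)}
\geq(1-\lambda)^de^{-\lambda V(z)}.
\end{equation}
\end{prop}

\begin{proof}
The map $x\mapsto(1-\lambda)x+\lambda z$ takes $\R_+^d$ onto
$\lambda z+\R_+^d$, so
\[
\Prob(|X|\geq\lambda z)
=(1-\lambda)^d\,2^d\int_{\R_+^d}g\big((1-\lambda)x+\lambda z\big)\,dx.
\]
Wherever $g(x)>0$, convexity of $V$ shows that the integrand is at least
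$g(x)e^{\lambda V(x)-\lambda V(z)}$. This gives the first inequality, and the
second holds because $V\geq0$.
\end{proof}

\begin{cor}
\label{three}
If in addition $X$ is isotropic, then
\begin{itemize}
\item[\rm(i)] $\E e^{V(X)/2}\leq2^d$,
\item[\rm(ii)] $(2\pi e)^{-d/2}\leq g(0)\leq3^d$,
\item[\rm(iii)] $\|z\|_1\leq3(d+V(z))$ for all $z\in\R^d$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Take $z=0$ and $\lambda=1/2$ in \eqref{key}.

(ii) Let $\varphi$ be the standard Gaussian density on $\R^d$. Since
$g\leq g(0)$,
\[
g(0)\geq\int g\varphi=\E\varphi(X)\geq e^{\E\ln\varphi(X)}=(2\pi e)^{-d/2}.
\]
Next let $m=\E|X|\in\R_+^d$. Jensen's inequality and (i) give
$V(m)\leq\E V(X)\leq d\ln4$. So $g\geq4^{-d}g(0)$ on the box
$\prod_i[-m_i,m_i]$, whose volume is at least $2^{d/2}$ by \eqref{first}.
Therefore $g(0)\leq(2\sqrt2)^d\leq 3^d$.

(iii) We may assume that $z\geq0$ and $V(z)<\infty$. Let $g_i$ be the density of
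$X_i$. As $\lambda\to0$, the event $\{|X_i|<\lambda z_i\}$ has probability
$2\lambda g_i(0)z_i+o(\lambda)$. Two such events intersect with probability
$O(\lambda^2)$, since two-dimensional marginals have bounded densities. By
inclusion--exclusion and \eqref{key},
\[
2\lambda\sum_{i=1}^dg_i(0)z_i+o(\lambda)=1-\Prob(|X|\geq\lambda z)
\leq\lambda(d+V(z)).
\]
Divide by $\lambda$, let $\lambda\to0$, and note that $2g_i(0)\geq1/3$ by (ii)
in dimension one.
\end{proof}

We can now treat low dimensions. The range $d\leq3p/2$ is chosen so that it
contains $d=\lceil p\rceil$ for every $p\geq2$.

\begin{prop}
\label{low}
Let $p\geq2$, $d\leq3p/2$, and let $X$ be an isotropic unconditional log-concave
vector in $\R^d$ with density $g$. For $a\in\R_+^d$ put
\begin{align*}
A&=\sup\{\langle a,x\rangle\colon g(x)\geq e^{-p}g(0)\},\\
B&=\sup\{\langle a,x\rangle\colon g(x)\geq e^{-5p/2}\},\\
T&=\sup\{\langle a,t\rangle\colon \Prob(|X|\geq t)\geq e^{-p}\}.
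\end{align*}
Then $\|\langle a,X\rangle\|_p\sim A\sim B\sim T$, and
\begin{equation}
\label{crude}
\tfrac14\|a\|_1\leq\|\langle a,X\rangle\|_p\leq45p\|a\|_\infty.
\end{equation}
\end{prop}

\begin{proof}
Let $W=\langle a,|X|\rangle$. The event $\{X\geq0\}$ has probability $2^{-d}$
and is independent of $|X|$, and on this event $\langle a,X\rangle=W$. Hence
\begin{equation}
\label{signs}
2^{-3/2}\|W\|_p\leq\|\langle a,X\rangle\|_p\leq\|W\|_p.
\end{equation}
Observe that $A$ is the supremum of $\langle a,z\rangle$ over $z\geq0$ with
$V(z)\leq p$. We claim that
\begin{equation}
\label{cycle}
\|W\|_p\leq6A\leq18T\leq18e\|W\|_p.
\end{equation}
By convexity, $V$ is at most $p$ at the point $|X|/(1+V(X)/p)$. Thus
\[
W\leq A\big(1+V(X)/p\big)\leq2Ae^{V(X)/(2p)},
\]
and Corollary \ref{three}(i) gives $\|W\|_p\leq2^{1+d/p}A\leq6A$. If $z\geq0$
and $V(z)\leq p$, then \eqref{key} with $\lambda=1/3$ gives
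\[
\Prob(|X|\geq z/3)\geq(2/3)^{3p/2}e^{-p/3}\geq e^{-p},
\]
so $A\leq3T$. Finally, $W\geq\langle a,t\rangle$ on $\{|X|\geq t\}$, so
$T\leq e\|W\|_p$. This proves \eqref{cycle}.

By Corollary \ref{three}(ii) we have $-13p/6\leq\ln g(0)\leq2p$, because
$\frac34\ln(2\pi e)<2.13$. So the condition $g(x)\geq e^{-5p/2}$ reads
$V(x)\leq\theta p$ for a number $\theta\in[1/3,5]$. Since $V$ is convex and
$V(0)=0$, it follows that $A/3\leq B\leq5A$.

To obtain \eqref{crude} from \eqref{signs}, use
$\|W\|_p\geq\E W\geq\|a\|_1/\sqrt2$, which follows from \eqref{first}, and
$\|W\|_p\leq6A\leq18(d+p)\|a\|_\infty$, which follows from Corollary
\ref{three}(iii).
\end{proof}

\begin{thm}[Lata{\l}a {\cite[Theorem 3]{La}}]
\label{main}
Let $X$ be an isotropic unconditional log-concave vector in $\R^n$, let
$a\in\R^n$ and $p\geq2$. Let $I$ consist of the indices of the
$d=\min\{\lceil p\rceil,n\}$ largest numbers $|a_i|$, let $g_I$ be the density
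of $(X_i)_{i\in I}$, and put $\sigma=(\sum_{i\notin I}a_i^2)^{1/2}$. Then
\begin{align*}
\Big\|\sum_{i=1}^na_iX_i\Big\|_p
&\sim\sup\Big\{\sum_{i\in I}a_ix_i\colon g_I(x)\geq e^{-p}g_I(0)\Big\}
+\sqrt p\,\sigma\\
&\sim\sup\Big\{\sum_{i\in I}a_ix_i\colon g_I(x)\geq e^{-5p/2}\Big\}
+\sqrt p\,\sigma\\
&\sim\sup\Big\{\sum_{i\in I}|a_i|t_i\colon
\Prob\big(|X_i|\geq t_i\text{ for all }i\in I\big)\geq e^{-p}\Big\}
+\sqrt p\,\sigma.
\end{align*}
\end{thm}

\begin{proof}
After changing signs and permuting coordinates we may assume that
$a_1\geq\cdots\geq a_n\geq0$ and $I=\{1,\ldots,d\}$. Write
\[
S=\sum_{i=1}^na_iX_i=H+R,\qquad H=\sum_{i\leq d}a_iX_i,\qquad
R=\sum_{i>d}a_iX_i.
\]
By Proposition \ref{low}, each of the three suprema is comparable to $\|H\|_p$,
and $da_d\leq4\|H\|_p$. It remains to show that
$\|S\|_p\sim\|H\|_p+\sqrt p\,\sigma$. This is trivial if $\sigma=0$, so let
$\sigma>0$. Then $d=\lceil p\rceil\geq p$.

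For $j=1,\ldots,d$ define
\[
Z_j=\sum_{k\geq1}a_{j+kd}X_{j+kd},\qquad
b_j=\|Z_j\|_2=\Big(\sum_{k\geq1}a_{j+kd}^2\Big)^{1/2},
\]
where terms with index greater than $n$ are zero. Then $R=\sum_jZ_j$ and
$\sum_jb_j^2=\sigma^2$. Since $(a_i)$ is nonincreasing, we have
$b_1\geq\cdots\geq b_d$, and $a_{1+kd}\leq a_{kd}$ gives
$b_1^2\leq a_d^2+b_d^2$. So the interval $[b_d,b_1]$ has length at most $a_d$.
It contains every $b_j$ and also their quadratic mean $\sigma/\sqrt d$, whence
\[
\big|b_j-\sigma/\sqrt d\,\big|\leq a_d\qquad\text{for }j=1,\ldots,d.
\]

The variables $Z_j$ involve disjoint sets of coordinates of $X$. Therefore
$(Z_j/b_j)_{j\colon b_j>0}$ is an isotropic unconditional vector of dimension at
most $d$, and it is log-concave by Pr\'ekopa's theorem. Applying \eqref{crude}
to this vector with the coefficients $b_j$ we get
$\frac14\|b\|_1\leq\|R\|_p\leq45p\|b\|_\infty$. As $d\geq p$, this implies
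\begin{equation}
\label{rest}
\tfrac14\big(\sqrt p\,\sigma-da_d\big)\leq\|R\|_p
\leq45\big(\sqrt p\,\sigma+da_d\big).
\end{equation}

Finally, $H+R$ and $H-R$ have the same law, so
$\max\{\|H\|_p,\|R\|_p\}\leq\|S\|_p$. Combining this with \eqref{rest} and
$da_d\leq4\|H\|_p$ we obtain
\[
\sqrt p\,\sigma\leq4\|R\|_p+4\|H\|_p\leq8\|S\|_p
\]
and
\[
\|H\|_p\leq\|S\|_p\leq\|H\|_p+\|R\|_p\leq181\|H\|_p+45\sqrt p\,\sigma.
\qedhere
\]
\end{proof}

{\bf Remark.} Together with \eqref{crude} for $H$, the proof shows that for a
universal constant $C$,
\[
\frac1C\Big(\sum_{i\in I}|a_i|+\sqrt p\,\sigma\Big)
\leq\Big\|\sum_{i=1}^na_iX_i\Big\|_p
\leq C\big(p\|a\|_\infty+\sqrt p\,\|a\|_2\big).
\]
In \cite{La} these two bounds are inputs, the first taken from \cite{H} and the
second from \cite{BN} and \cite{GK}. Here both are consequences of the
low-dimensional case.

\end{document}
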